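\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\calclayout

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{obs}[theorem]{Remark}
\numberwithin{equation}{section}

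\title[Values of integral curves of finite order]{Algebraic independence for values of integral curves of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fonseca proved that an arithmetic integral curve in dimension $n$, if it has moderate growth and satisfies a zero lemma, takes values of transcendence degree at least $n-1$. We study how this depends on the growth. We attach to the curve a \emph{conformal order} $\rho$, which vanishes for moderate growth, and prove the lower bound $(n-1)/(1+\rho)$, assuming only Zariski-density. So the bound $n-1$ holds whenever $(n-2)\rho<1$. In dimension $4$ this threshold is exact: the mirror map of local $\PP^2$ gives a counterexample with $\rho=1/2$.

The inequality holds for arbitrary systems of differentially algebraic series with integral coefficients, at singular points as well, and in this form it is attained for every $n\ge3$. Its proof uses no criterion for algebraic independence.
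\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The theorems of Nesterenko and Fonseca}

Let $D_R$ be the open disk of radius $R$ centered at $0$, let $D=D_1$, and put $\theta=q\frac{d}{dq}$. Nesterenko \cite{Nes} proved that, for $z\in D\setminus\{0\}$, at least three of the numbers $z,E_2(z),E_4(z),E_6(z)$ are algebraically independent, where $E_2,E_4,E_6$ are the Eisenstein series. Fonseca \cite{Fon} extended this to a theorem about vector fields.

Fix a number field $K$ and real numbers $R_\sigma>0$, indexed by the embeddings $\sigma:K\to\CC$, with
\[
\prod_\sigma R_\sigma=1 .
\]
By an \emph{arithmetic integral curve} in dimension $n$ we mean the following data.
\begin{itemize}
\item An integral, flat, quasi-projective $\OO_K$-scheme $\mathcal X$, whose generic fiber $X$ is smooth of dimension $n$, and a vector field $v$ on $X$.
\item A morphism $\hat\varphi:\Spf\OO_K[\![q]\!]\to\mathcal X$ with $\theta\hat\varphi_K=v\circ\hat\varphi_K$, such that each $\hat\varphi_\sigma$ is the germ of a holomorphic map $\varphi_\sigma:D_{R_\sigma}\to X_\sigma(\CC)$.
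\end{itemize}
We write $K(\varphi_\sigma(z))$ for the field of definition of the point $\varphi_\sigma(z)$.

\begin{theorem}[Fonseca \cite{Fon}, Theorem 1.2]\label{fonseca}
Consider an arithmetic integral curve in dimension $n\ge2$ such that
\begin{enumerate}
\item $\hat\varphi_K$ is \emph{ZL-dense}: for an ample line bundle $L$ on a projective compactification of $X$, the non-zero sections of $L^{\otimes d}$ vanish along $\hat\varphi_K$ to order $O(d^n)$;
\item each $\varphi_\sigma$ has \emph{moderate growth}: its characteristic function at radius $rR_\sigma$ is $O(\log\frac1{1-r})$ as $r\to1$.
\end{enumerate}
Then $\trdeg_\QQ K(\varphi_\sigma(z))\ge n-1$ for every $\sigma$ and every $z\in D_{R_\sigma}\setminus\{0\}$.
\end{theorem}

Our main concern is hypothesis (2). Can it be dropped, and if not, how much growth does the theorem tolerate?

\subsection{A counterexample}\label{counter}

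It cannot be dropped. Let $\chi_{-3}$ be the non-trivial character modulo $3$, and put
\[
Q=q\prod_{m\ge1}(1-q^m)^{9m\chi_{-3}(m)},\qquad A=\sum_{x,y\in\ZZ}q^{x^2+xy+y^2},\qquad B=\frac{\theta Q}{Q}.
\]
Up to sign, $Q$ is the mirror map of local $\PP^2$ written in the modular coordinate \cite{RV,Sti,BDLP}. These series lie in $\ZZ[\![q]\!]$, converge on $D$, and satisfy
\begin{equation}\label{system}
\begin{aligned}
12\,\theta A&=E_2A+3A^3-4B, & 4\,\theta B&=(E_2-A^2)B,\\
12\,\theta E_2&=E_2^2-9A^4+8AB, & \theta Q&=BQ .
\end{aligned}
\end{equation}
So $(A,B,E_2,Q)$ is an arithmetic integral curve in $\mathbf A^4$, and we shall see that it is ZL-dense. However, at $z=-e^{-\pi/\sqrt3}$ one has $A(z)=0$ and $Q(z)=-1$. The transcendence degree there is $2$ instead of $3$.

We shall prove that no counterexample in dimension $4$ grows more slowly than this one, in the sense of the following invariant.

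\subsection{Our main results}

\subsubsection{Conformal order}

Let $\MM$ be the field of those $f$ in the fraction field of $\OO_K[\![q]\!]$ whose conjugates $f^\sigma$ extend to meromorphic functions on the disks $D_{R_\sigma}$.

A \emph{test map} is a family $\psi=(\psi_\sigma)$ of maps $\psi_\sigma:\overline D\to D_{R_\sigma}$, holomorphic near $\overline D$, with $\psi_\sigma(0)=0$ and $\psi'_\sigma(0)\ne0$. Its \emph{defect} is
\[
\delta(\psi)=\sum_\sigma\log\frac{R_\sigma}{|\psi_\sigma'(0)|}=-\sum_\sigma\log|\psi'_\sigma(0)| .
\]
Each term of the first sum is positive, by the Schwarz lemma. For $g$ meromorphic near $\overline D$, and for $f\in\MM$, we set
\[
T(g)=\frac1{2\pi}\int_0^{2\pi}\log^+|g(e^{it})|\,dt+\sum_{0<|w|<1}\max(0,-\ord_wg)\log\frac1{|w|},
\]
\[
T_\psi(f)=1+\sum_\sigma T(f^\sigma\circ\psi_\sigma).
\]

\begin{defi}
The \emph{conformal order} of a system $f_1,\dots,f_n\in\MM$ is
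\[
\rho(f_1,\dots,f_n)=\liminf_{\delta(\psi)\to0}\frac{\log\bigl(T_\psi(f_1)\cdots T_\psi(f_n)\bigr)}{\log(1/\delta(\psi))}\in[0,+\infty].
\]
\end{defi}

Suppose that the Nevanlinna characteristic of each $f_i^\sigma$ at radius $rR_\sigma$ is $O((1-r)^{-\rho_i})$, with $\rho_i\ge0$. The test maps $\psi_\sigma(w)=rR_\sigma w$ then give
\begin{equation}\label{nevorder}
\rho(f_1,\dots,f_n)\le\rho_1+\dots+\rho_n .
\end{equation}
Other test maps can avoid the places near the boundary where the functions are large.

\subsubsection{Statements}

For $f_1,\dots,f_n\in\MM$, an embedding $\sigma$, and $z\in D_{R_\sigma}\setminus\{0\}$, let $K_z\subset\CC$ be the field generated over $\sigma(K)$ by the Laurent coefficients at $u=0$ of the functions $f_i^\sigma(ze^u)$. If no $f_i^\sigma$ has a pole at $z$, it is generated by the numbers $\theta^jf_i^\sigma(z)$.

\begin{theorem}\label{main}
Let $f_1,\dots,f_n\in\MM$ be differentially algebraic, algebraically independent over $K$, and of finite conformal order $\rho$. Then, for every $\sigma$ and every $z\in D_{R_\sigma}\setminus\{0\}$,
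\[
\trdeg_\QQ K_z\ \ge\ \frac{n-1}{1+\rho}.
\]
\end{theorem}

The differential equations may be singular at $0$ and at $z$. An explicit form of the inequality is given in Theorem \ref{explicit}.

If an arithmetic integral curve has Zariski-dense image, then it embeds $K(X)$ in $\MM$ (Paragraph \ref{geomproof}). We define $\rho(\varphi)$ as the infimum of the conformal orders of the transcendence bases of $K(X)$ over $K$. It is zero for curves of moderate growth, so the next statement contains Theorem \ref{fonseca}.

\begin{theorem}\label{geom}
Consider an arithmetic integral curve in dimension $n\ge2$, with Zariski-dense image and $\rho(\varphi)<+\infty$. For every $\sigma$ and every $z\in D_{R_\sigma}\setminus\{0\}$,
\[
\trdeg_\QQ K(\varphi_\sigma(z))\ \ge\ \frac{n-1}{1+\rho(\varphi)} .
\]
In particular, $\trdeg_\QQ K(\varphi_\sigma(z))\ge n-1$ whenever $(n-2)\rho(\varphi)<1$.
\end{theorem}

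For instance, take a Zariski-dense curve in $\mathbf A^n_\ZZ$ with $R=1$. By \eqref{nevorder}, the bound $n-1$ holds if its $m$th Taylor coefficients are $O(\exp(m^\beta))$ for some $\beta<1/(n-1)^2$.

\begin{theorem}\label{sharp}
Take $K=\QQ$ and $R=1$.
\begin{enumerate}
\item For every $n\ge3$, there are a system $f_1,\dots,f_n\in\ZZ(\!(q)\!)$ as in Theorem \ref{main} and a point $z$ with $\rho=(n-3)/2$ and $\trdeg_\QQ K_z=2$. Thus equality holds in Theorem \ref{main}.
\item The curve $\varphi=(A,B,E_2,Q)$ satisfies all the hypotheses of Theorem \ref{fonseca} except moderate growth. It has $\rho(\varphi)=1/2$, and $\trdeg_\QQ\QQ(\varphi(-e^{-\pi/\sqrt3}))=2$. Thus, for $n=4$, the condition $(n-2)\rho(\varphi)<1$ cannot be relaxed to $(n-2)\rho(\varphi)\le1$.
\end{enumerate}
\end{theorem}

\subsubsection{Proof method}

Nesterenko and Fonseca construct an auxiliary function with a zero of high order at $0$, evaluate a derivative at $z$, and apply Philippon's criterion \cite{Phi86}. We exchange the roles of the two points, and no criterion is then needed. Let $k=\trdeg_\QQ K_z$.
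\begin{enumerate}
\item Requiring $P(f_1,\dots,f_n)$ to vanish to order $J$ at $z$ imposes about $J^{k+1}$ linear conditions over $\ZZ$ on $P$. Siegel's lemma gives a solution with $N$ monomials, where $N$ is slightly larger than $J^{k+1}$, and with logarithmic height a small multiple of $J$.
\item The function $P(f_1,\dots,f_n)$ vanishes to order $O(N)$ at $0$.
\item Its leading coefficient at $0$ is an algebraic integer up to a controlled denominator. Jensen's formula makes this coefficient too small, unless the $f_i$ are large on every test map whose defect is a small multiple of $J/N$.
\end{enumerate}

\subsection{Earlier work and open problems}

The closest earlier result is Theorem \ref{fonseca}. Before it, Philippon \cite{Phi98} had axiomatized Nesterenko's argument with his $K$-functions. Playing the integrality of the leading coefficient at $0$ against a zero at $z$ is the idea of Barr\'e-Sirieix, Diaz, Gramain and Philibert \cite{BDGP}. Siegel's lemma over a finitely generated field is used as in Gel'fond's method \cite{Lang}. Measuring growth after composition with a variable holomorphic map is familiar from the work of Andr\'e \cite{And}, Calegari--Dimitrov--Tang \cite{CDT}, and Bost--Charles \cite{BC}.

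Step (2) needs a multiplicity estimate with a separate degree in each variable. The estimates of Nesterenko \cite{Nes} and Binyamini \cite{Bin} assume the $D$-property, and the recent ones of Binyamini--Salant \cite{BS} assume a global analogue of it. We therefore include a proof of what we need. It reaches the $D$-property by blowing up, and then follows the argument of \cite{Nes,Bin}. The value of the local $\PP^2$ mirror map at the orbifold point is known in the physics literature \cite{Asp,BDLP}; we prove it directly for a larger family of products.

Our results leave three questions open. First, the inequality $\rho\ge(n-1-k)/k$ is shown to be optimal for $k=2$. We do not know whether it is optimal for $k=1$ or $k\ge3$, so the threshold $1/(n-2)$ is known to be exact only for $n=4$. (Optimality always refers to the conformal order, not to the upper bound \eqref{nevorder}.) Second, we do not know whether $k=0$ can occur when $n\ge2$ and $\rho=+\infty$. Third, we exhibit no new transcendental number. Fonseca's request for an application not covered by Nesterenko's theorem remains unanswered here.

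\subsection{Organization of this article}

Section \ref{secmult} proves the multiplicity estimate, Section \ref{secschwarz} the analytic estimate, and Section \ref{secaux} constructs the auxiliary polynomials. These three sections are independent of each other. They are combined in Section \ref{secproof} to prove Theorems \ref{main} and \ref{geom}. Section \ref{secsharp} proves Theorem \ref{sharp}.

\subsection{Terminology and notation}

A Laurent series is \emph{differentially algebraic} if it generates, together with its derivatives, a field of finite transcendence degree over the constants. That field is then finitely generated. The notion is the same for $\theta$ and for $d/dq$, and such series form a field. Series with coefficients in a subfield of $\CC$ are algebraically independent over that subfield if and only if they are so over $\CC$.

For a polynomial $P$, we write $\|P\|_1$ for the sum of the absolute values of its coefficients, and $\deg P\le(d_1,\dots,d_n)$ if $P$ has degree at most $d_i$ in the $i$th variable. The coefficient of $u^m$ in a series $g$ is $[u^m]g$. The letter $C$ denotes positive constants, which may change from line to line.

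\section{A multiplicity estimate at the origin}\label{secmult}

\begin{theorem}\label{zero}
Let $f_1,\dots,f_n\in\CC(\!(q)\!)$ be differentially algebraic and algebraically independent over $\CC$. There is a constant $C$ such that, for every non-zero polynomial $P$ with $\deg P\le(d_1,\dots,d_n)$,
\[
\ord_0P(f_1,\dots,f_n)\le C(d_1+1)\cdots(d_n+1).
\]
\end{theorem}

Let $F\subset\CC(\!(q)\!)$ be the finitely generated field $\CC(q,\theta^jf_i:i\le n,\ j\ge0)$. Adding further series with $d_i=0$, we may assume that the $f_i$ form a transcendence basis of $F$. Replacing $f_i$ by $1/f_i$ when it has a pole, we may assume that $f_i\in\CC[\![q]\!]$. We may also replace $q$ by a root $q^{1/e}$ and $F$ by $F(q^{1/e})$.

\subsection{Invariant ideals of a formal vector field}

Let $w$ be a column vector of variables and $S=\CC[\![q,w]\!]$. Let $\mm$ be the maximal ideal of $S$, and $(w)$ the ideal generated by the entries of $w$.

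\begin{lemma}\label{formal}
Let $\theta=q\,\partial/\partial q+\sum_i\theta(w_i)\,\partial/\partial w_i$ be a derivation of $S[1/q]$ with
\[
\theta w\equiv(\Lambda_rq^{-r}+\dots+\Lambda_1q^{-1}+\Gamma)\,w\pmod{q(w)} .
\]
Assume that the $\Lambda_j$ are constant diagonal matrices commuting with the constant matrix $\Gamma$, and that the eigenvalues of $\Gamma$ have negative real parts. Then every $\theta$-stable ideal $\mathfrak a$ of $S[1/q]$ not contained in $(w)S[1/q]$ is the unit ideal.
\end{lemma}

\begin{proof}
We use the classical Jordan decomposition of formal vector fields. A derivation $\partial$ of $S$ preserving $\mm$ acts on each finite-dimensional algebra $S/\mm^\ell$. There its semisimple part and its spectral projectors are polynomials in $\partial$. In the limit they define operators on $S$. Since ideals of $S$ are closed, these operators preserve every $\partial$-stable ideal, and they are compatible with passing to the quotient by it. The semisimple part is again a derivation.

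We argue by induction on $r$. Let $r=0$, and choose $g\in\mathfrak a\cap S$ with $g(q,0)=q^m$. Let $g'$ be the projection of $g$ to the generalized eigenspace of $\theta$ for the eigenvalue $m$. Then $g'\in\mathfrak a$ and $g'(q,0)=q^m$. The eigenvalues of $\theta$ on $S/((q^m)+\mm^\ell)$ have the form $a+\sum b_i\gamma_i$, where $0\le a<m$, $b_i\ge0$, and the $\gamma_i$ are the eigenvalues of $\Gamma$. None of them equals $m$, so $g'\in(q^m)$. Hence $g'$ is $q^m$ times a unit.

Let $r\ge1$, and let $\partial'$ be the semisimple part of $\partial=q^r\theta$. It preserves $\mathfrak a\cap S$ and $(w)$. Since $\partial^jq\to0$, we have $\partial'q=0$. Modulo $q^{r+1}$, the derivation $\partial$ is $\CC[q]$-linear and acts on $w$ by the matrix $\Lambda_r+q\Lambda_{r-1}+\dots+q^r\Gamma$. This is the sum of $\Lambda_r$ and of a nilpotent matrix commuting with it. Therefore $\partial'w\equiv\Lambda_rw$ modulo $q^{r+1}$, hence modulo $q^{r+1}(w)$. So $\theta-q^{-r}\partial'$ preserves $\mathfrak a$ and satisfies the hypotheses with $r-1$ in place of $r$.
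\end{proof}

\subsection{A good model}

Call a \emph{model} a smooth projective variety $X$ with function field $F$ on which $q$ and the $f_i$ define morphisms to $\PP^1$. Models exist by resolution of singularities. The inclusion $F\subset\CC(\!(q)\!)$ extends to a morphism $\Spec\CC[\![q]\!]\to X$. Let $o\in X$ be the image of the closed point, and $R=\OO_{X,o}\subset\CC[\![q]\!]$.

The ring $R$ contains $q$, which is part of a regular system of parameters $q,x_1,\dots,x_{n-1}$. Writing $x_i(q)$ for the image of $x_i$ in $\CC[\![q]\!]$ and $y_i=x_i-x_i(q)$, we have $\hat R=\CC[\![q,y]\!]$, and $\hat R\to\CC[\![q]\!]$ is the map $y\mapsto0$. Blowing up the center $c$ times gives a new model, whose local ring $R_c$ has completion $\CC[\![q,y/q^c]\!]$.

\begin{prop}\label{model}
After replacing $q$ by a root, there is a model for which $R[1/q]$ is stable under $\theta$ and has no $\theta$-stable ideal other than $0$ and the unit ideal.
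\end{prop}

\begin{proof}
Start with any model. An element of $R$ of order $m$ in $\CC[\![q]\!]$ is $q^m$ times a unit in $R_c$ for $c\ge m$. Applying this to the denominators of the $\theta x_i$, we may assume that $R[1/q]$ is stable under $\theta$; the same then holds for every $R_c[1/q]$. The extension of $\theta$ to $\hat R[1/q]$ is compatible with $y\mapsto0$. Hence
\[
\theta y=M(q)\,y+h,
\]
where $M$ is a matrix over $\CC(\!(q)\!)$ and the entries of $h$ lie in $(y)^2\hat R[1/q]$.

The Levelt--Turrittin theorem \cite[Chapter 3]{PS} gives an integer $e\ge1$ and an invertible matrix $G$ over $\CC(\!(q^{1/e})\!)$ such that $G^{-1}MG-G^{-1}\theta G$ is block diagonal, each block being the sum of a constant matrix and of a scalar polynomial in $q^{-1/e}$. The ring $R[q^{1/e}]$ is regular, with completion $\CC[\![q^{1/e},y]\!]$. It is the local ring of a model of $F(q^{1/e})$: normalize $X$ in that field and resolve the singular locus. So we may assume that $e=1$.

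Put $w=q^{-c}G^{-1}y$ and $S=\CC[\![q,w]\!]$. This substitution subtracts $c$ from the constant matrices and makes the non-linear terms divisible by $q^{c-O(1)}$. For large $c$ we thus obtain a homomorphism $\hat R\to S$, and an extension of $\theta$ to $S[1/q]$ satisfying the hypotheses of Lemma \ref{formal}. For $c'$ much larger than $c$, the map $\hat R\to\hat R_{c'}$ factors through $S$.

Let $\mathfrak a\ne0$ be a $\theta$-stable ideal of $R_{c'}[1/q]$. Then $\mathfrak a\cap R[1/q]$ is non-zero and $\theta$-stable. Since $R$ injects into $\CC[\![q]\!]$, the ideal it generates in $S[1/q]$ is not contained in $(w)S[1/q]$. By Lemma \ref{formal}, it is the unit ideal. Hence $\mathfrak a$ generates the unit ideal of $\hat R_{c'}[1/q]$, and $\mathfrak a$ is the unit ideal by faithful flatness. The model with local ring $R_{c'}$ has the required property.
\end{proof}

Fix such a model, and $r\ge0$ such that $\partial=q^r\theta$ preserves $R$. Then $\ord_0\partial g\ge\ord_0g$ for all $g\in R$, and
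\begin{equation}\label{dprop}
\text{every non-zero $\partial$-stable ideal of $R$ contains a power of $q$.}
\end{equation}

\subsection{Derivatives transverse to a subvariety}

Let $H_i$ be the polar divisor of $f_i$, and $E$ that of the rational vector field $\partial$. They avoid $o$. The $H_i$ are base point free and $H_i^2=0$. Choose an effective divisor $H'$ avoiding $o$ such that $H=H'+2E+\sum H_i$ is very ample.

Consider the divisors $L=aH+\sum a_iH_i$ with integers $a\ge1$ and $a_i\ge0$. They are very ample. Let $\LL(L)\subset R$ be the space of rational functions with poles bounded by $L$. The derivation $\partial$ creates no pole outside $H$, and raises the order of a pole along a component of $H$ by at most one plus its multiplicity in $E$. Hence $\partial\LL(L)\subset\LL(L+H)$.

Moreover, $\LL(L)$ contains the monomials $\prod f_i^{b_i}$ with $b_i\le a+a_i$. Expanding $L^n$ and using $H_i^2=0$, we find a constant $C_0$, independent of $L$, with
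\begin{equation}\label{volume}
L^n\le C_0\prod_i(a+a_i)\le C_0\dim\LL(L).
\end{equation}

\begin{lemma}\label{transverse}
There is an integer $b\ge1$ with the following property. Let $L=H+\sum d_iH_i$, and let $W$ be an irreducible subvariety through $o$ on which $q$ does not vanish identically. If a non-zero element of $\LL(L)$ vanishes on $W$, then there is $h\in R$ vanishing on $W$ such that $\partial h\in\LL(bL)$ and $\partial h$ does not vanish identically on $W$.
\end{lemma}

\begin{proof}
Fix an integer $N>3^nnC_0$, and put $L_j=nNH+\sum\lfloor2^{-j}d_i\rfloor H_i$. We first prove a descent statement:

\smallskip
\emph{If $0\ne g\in\LL(L_j)$ and $g,\partial g,\dots,\partial^{nN}g$ vanish on $W$, then a non-zero element of $\LL(L_{j+1})$ vanishes on $W$.}
\smallskip

For $0\le e\le n$, let $I_e=(g,\partial g,\dots,\partial^{eN}g)\subset R$. In the local ring of $X$ along $W$, these $n+1$ nested ideals have heights between $1$ and $n$. So two consecutive ones, $I_e$ and $I_{e+1}$, have a common minimal prime $\pp\subset R$, defining a proper subvariety $Z\supset W$.

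As $q\notin\pp$, property \eqref{dprop} gives $x\in\pp$ with $\partial x\notin\pp$. By Leibniz's rule, $\partial^N$ maps $I_eR_\pp$ into $\pp R_\pp$, whereas $\partial^N(x^N)\equiv N!\,(\partial x)^N$ modulo $\pp$. Thus $x^N\notin I_eR_\pp$, and $R_\pp/I_eR_\pp$ has length greater than $N$.

Put $M=L_{j+1}$. The generators of $I_e$ lie in $\LL(L_j+nNH)\subset\LL(3M)$. Take $\operatorname{codim}Z$ general linear combinations of them. They form a regular sequence in $R_\pp$, of colength greater than $N$. Intersect their divisors one at a time, keeping only the components that contain $Z$. B\'ezout's theorem and \eqref{volume} give
\[
N\deg_MZ\le3^nM^n\le3^nC_0\dim\LL(M).
\]
An irreducible projective variety $Z$ spans a linear space of dimension less than $\deg Z+\dim Z$. So the restriction of $\LL(M)$ to $Z$ has dimension at most $n\deg_MZ<\dim\LL(M)$. This proves the descent statement.

Start from the given element of $\LL(L)\subset\LL(L_0)$ and descend. Either we meet some $g\in\LL(L_0)$ vanishing on $W$ such that some $\partial^ig$ with $i\le nN$ does not, or we reach a non-zero $g\in\LL(nNH)$ vanishing on $W$.

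Consider the second case. Let $g_1,\dots,g_\ell$ be a basis of the fixed space $\LL(nNH)$. In the noetherian ring $R[t_1,\dots,t_\ell]$, the ideal generated by all the $\sum_\nu t_\nu\partial^ig_\nu$ is generated by those with $i\le i_0$, for some $i_0$. If $\partial^ig$ vanished on $W$ for all $i\le i_0$, it would therefore do so for all $i$, contrary to \eqref{dprop}.

In both cases, the least $i$ for which $\partial^ig$ does not vanish on $W$ satisfies $1\le i\le nN+i_0$. Take $h=\partial^{i-1}g$ and $b=2nN+i_0$.
\end{proof}

\subsection{Proof of Theorem \ref{zero}}

Let $g=P(f_1,\dots,f_n)$ and $L=H+\sum d_iH_i$, so that $0\ne g\in\LL(L)$. We may assume that $m=\ord_0g\ge1$. Let $I$ be the kernel of $R\to\CC[q]/(q^m)$. It is generated by a regular sequence, so its Samuel multiplicity is $m$. For an irreducible subvariety $W$ through $o$, let $\mu(W)$ be the Samuel multiplicity of $I\OO_{W,o}$.

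Suppose that $h\in\LL(cL)$ has a non-zero image in $\OO_{W,o}$, and that this image lies in $I\OO_{W,o}$. Let $W_\nu$ be the components through $o$ of the divisor of $h$ on $W$, with multiplicities $m_\nu$. By \cite[Theorems 14.9 and 14.7]{Mat} and B\'ezout's theorem,
\begin{equation}\label{cut}
\mu(W)\le\sum_\nu m_\nu\,\mu(W_\nu),\qquad\sum_\nu m_\nu\deg_LW_\nu\le c\deg_LW .
\end{equation}

We claim that $\mu(W)\le b^{\dim W}\deg_LW$ whenever $g$ vanishes on $W$. If $q$ vanishes on $W$, which includes the case $W=\{o\}$, then $I\OO_{W,o}$ is the maximal ideal. So $\mu(W)$ is the multiplicity of $W$ at $o$, which is at most $\deg_LW$.

Otherwise, take $h$ from Lemma \ref{transverse}. Since $\ord_0\partial h\ge\ord_0h$ and $R/I=\CC[q]/(q^m)$, we have $\partial h\in I+hR$. So the image of $\partial h$ in $\OO_{W,o}$ lies in $I\OO_{W,o}$. The claim follows from \eqref{cut}, applied to $\partial h$, by induction on $\dim W$.

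Finally, apply \eqref{cut} to $W=X$ and $h=g$. Together with the claim and \eqref{volume}, it gives $m\le b^{n-1}L^n\le b^{n-1}C_0\prod(d_i+1)$. \qed

\section{A Schwarz lemma for integral series}\label{secschwarz}

If $g=\lambda w^m+\cdots$ is meromorphic near $\overline D$, with $\lambda\ne0$, then Jensen's formula reads
\begin{equation}\label{jensen}
\log|\lambda|=\frac1{2\pi}\int_0^{2\pi}\log|g(e^{it})|\,dt-\sum_{0<|w|<1}\ord_w(g)\log\frac1{|w|}=T(g)-T(1/g).
\end{equation}
In particular, for a fixed non-zero $f\in\MM$,
\begin{equation}\label{inverse}
T_\psi(1/f)=T_\psi(f)+O(1)\qquad\text{when }\delta(\psi)\le1 .
\end{equation}

Fix an embedding $\sigma_0$ and a point $z\in D_{R_{\sigma_0}}\setminus\{0\}$.

\begin{lemma}\label{cover}
There are $c_0,\delta_0>0$ such that, for every test map $\psi$ with $\delta(\psi)\le\delta_0$, we have $z=\psi_{\sigma_0}(w_0)$ for some $w_0$ with $0<|w_0|\le e^{-c_0}$.
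\end{lemma}

\begin{proof}
Choose $c_0>0$ with $|z|/R_{\sigma_0}<e^{-c_0}$. Consider a sequence of test maps whose defects tend to $0$. By Montel's theorem and the equality case of the Schwarz lemma, a subsequence of the $\psi_{\sigma_0}$ converges locally uniformly on $D$ to a map $w\mapsto\zeta R_{\sigma_0}w$ with $|\zeta|=1$. By Hurwitz's theorem, its terms eventually take the value $z$ on $|w|<e^{-c_0}$.
\end{proof}

\begin{prop}\label{schwarz}
Let $f_1,\dots,f_n\in\MM$, and assume that no $f_i^{\sigma_0}$ has a pole at $z$. There is a constant $C$ with the following property. Let $P$ be a polynomial over $\ZZ$ with $\deg P\le(d_1,\dots,d_n)$, such that $s=P(f_1,\dots,f_n)$ is non-zero and $\ord_zs^{\sigma_0}\ge J\ge0$. Then, for every test map $\psi$ with $\delta(\psi)\le\delta_0$,
\[
c_0J\le[K:\QQ]\log\|P\|_1+C\sum_id_iT_\psi(f_i)+\delta(\psi)\ord_0s .
\]
\end{prop}

\begin{proof}
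Write $s=\lambda q^m+\cdots$ with $\lambda\in K^\times$. Write $f_i=a_i/b_i$ with $a_i,b_i\in\OO_K[\![q]\!]$, and let $\beta_i$ be the leading coefficient of $b_i$. Since $s\prod b_i^{d_i}\in\OO_K[\![q]\!]$, the number $\lambda\prod\beta_i^{d_i}$ is a non-zero algebraic integer. Hence
\begin{equation}\label{liouville}
\sum_\sigma\log|\sigma(\lambda)|\ge-\sum_id_i\log|N_{K/\QQ}\beta_i| .
\end{equation}

Apply \eqref{jensen} to $s^\sigma\circ\psi_\sigma$, whose leading coefficient is $\sigma(\lambda)\psi'_\sigma(0)^m$. We have $\log|s^\sigma|\le\log\|P\|_1+\sum d_i\log^+|f_i^\sigma|$. The polar divisor of $s^\sigma\circ\psi_\sigma$ is at most the sum of those of the $f_i^\sigma\circ\psi_\sigma$, counted $d_i$ times. Therefore
\[
\log|\sigma(\lambda)|+m\log|\psi'_\sigma(0)|\le\log\|P\|_1+\sum_id_iT(f_i^\sigma\circ\psi_\sigma).
\]
For $\sigma=\sigma_0$, the zero at the point $w_0$ of Lemma \ref{cover} allows us to subtract $c_0J$ from the right-hand side. Sum over $\sigma$, and use \eqref{liouville} and $T_\psi(f_i)\ge1$.
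\end{proof}

\section{Construction of auxiliary polynomials}\label{secaux}

In this section $g_1,\dots,g_n\in\CC[\![u]\!]$ are differentially algebraic, $E$ is the field generated over $\QQ$ by their coefficients, and $\vartheta=u\frac{d}{du}$. The recursion below is due to Hurwitz \cite{Hur}. The estimates drawn from it are of the type found by Popken and Mahler \cite{Mah76}.

\subsection{A recursion for the Taylor coefficients}

\begin{lemma}\label{hurwitz}
Each $g=g_i$ can be written as $g=\bar g+u^cy$, with $c\ge1$, $\bar g\in E[u]$ and $y\in uE[\![u]\!]$, in such a way that
\begin{equation}\label{normalform}
L(\vartheta)\,y=u\,G(u,y,\vartheta y,\dots,\vartheta^ry).
\end{equation}
Here $G$ and $L$ are polynomials over $E$, $\deg L\le r$, and $L(m)\ne0$ for all integers $m\ge1$.
\end{lemma}

\begin{proof}
Take a non-zero $\Phi\in E[Y_0,\dots,Y_r]$ of least total degree such that $\Phi[g]=0$, where $\Phi[g]$ stands for $\Phi(g,\vartheta g,\dots,\vartheta^rg)$. By minimality, the partial derivatives $\Phi_j$ do not all satisfy $\Phi_j[g]=0$. Let $e$ be the least order of the series $\Phi_j[g]$, and $\ell_j=[u^e]\Phi_j[g]$.

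For $c>e$, let $\bar g$ be the truncation of $g$ in degrees $\le c$, and put $L(t)=\sum\ell_j(t+c)^j$. For large $c$, this polynomial has no positive integer root. Taylor's formula gives
\[
0=\Phi[\bar g+u^cy]=\Phi[\bar g]+u^{c+e}L(\vartheta)y+u^{c+e+1}G_1(u,y,\dots,\vartheta^ry)
\]
for some polynomial $G_1$. As $y(0)=0$, the polynomial $\Phi[\bar g]$ is divisible by $u^{c+e+1}$. Divide by $u^{c+e}$.
\end{proof}

It follows that $E$ is generated by the finitely many coefficients of the polynomials $\bar g_i,L_i,G_i$ attached to the $g_i$. We may use the same $r$ for all $i$. Let $k=\trdeg_\QQ E$.

\subsection{The linear system}

\begin{prop}\label{linear}
There is a constant $C$ such that the following holds for every integer $J\ge3$. For polynomials $P$ over $\ZZ$ with $\deg P\le(J,\dots,J)$, the condition
\[
P(g_1,\dots,g_n)\equiv0\pmod{u^J}
\]
is equivalent to a system of at most $CJ(J\log J)^k$ homogeneous linear equations in the coefficients of $P$, with integer coefficients bounded by $\exp(CJ\log^2J)$.
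\end{prop}

\begin{proof}
Regard the coefficients of the $\bar g_i$ and $G_i$, and the $r+1$ coefficients of each $L_i$, as a family $\Xi$ of indeterminates. Let $\xi$ be the family of their actual values. Equation \eqref{normalform} becomes the recursion
\[
L(m)\,y_m=[u^{m-1}]G(u,y,\dots,\vartheta^ry)
\]
for $y_m=[u^m]y$. It defines rational functions $y_m$ of $\Xi$, homogeneous of degree $0$. Put
\[
\Delta_m=\prod_{i=1}^n\prod_{j=1}^mL_i(j)^{\lfloor m/j\rfloor}\in\ZZ[\Xi].
\]
Then $\Delta_m(\xi)\ne0$. Also, $\Delta_\ell\Delta_m$ divides $\Delta_{\ell+m}$, and $L_i(m)\Delta_{m-1}$ divides $\Delta_m$. By induction, $\Delta_my_m\in\ZZ[\Xi]$. Thus, for $m<J$ and $a\in\{0,\dots,J\}^n$,
\[
P_{a,m}=\Delta_J\cdot[u^m]\,g_1^{a_1}\cdots g_n^{a_n}
\]
lies in $\ZZ[\Xi]$. Its degree is at most $S=\deg\Delta_J+nJ=O(J\log J)$.

To bound its coefficients, consider the closed polydisk $\Pi$ of radius $1$ whose center has coordinate $r+2$ for the coefficient of $t^r$ in each $L_i$, and $0$ elsewhere. On $\Pi$ we have $m^r\le|L_i(m)|\le Cm^r$. Let $G^+$ be obtained from $G$ by replacing each of its indeterminate coefficients by $1$, and let $Y\in u\RR[\![u]\!]$ solve $Y=uG^+(u,Y,\dots,Y)$. This series converges, by the implicit function theorem. By induction, $m^r|y_m|\le[u^m]Y$ on $\Pi$.

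So, for $\Xi\in\Pi$, the $g_i$ are uniformly bounded on a fixed disk, and $|[u^m]g_1^{a_1}\cdots g_n^{a_n}|\le C^J$. Since $\sum_{j\le J}(J/j)\log(Cj^r)=O(J\log^2J)$, we get $|P_{a,m}|\le\exp(CJ\log^2J)$ on $\Pi$. Cauchy's inequalities give the same bound for the coefficients of $P_{a,m}$ expanded at the center of $\Pi$. Expanding at the origin costs only a factor $C^S$.

Now choose a transcendence basis $\eta=(\eta_1,\dots,\eta_k)$ of $E$, and a basis of $E$ over $\QQ(\eta)$ containing $1$. Choose $0\ne h\in\ZZ[\eta]$ such that the matrices of multiplication by the $h\xi_j$ have entries in $\ZZ[\eta]$. The coordinates of $h^SP_{a,m}(\xi)$ in this basis are then elements of $\ZZ[\eta]$, of degree $O(S)$, with coefficients bounded by $\exp(CJ\log^2J)$.

If $P$ has coefficients $c_a$, the condition of the statement says that $\sum_ac_ah^SP_{a,m}(\xi)=0$ for all $m<J$. We obtain one linear equation for each $m$, each coordinate, and each of the $O(S^k)$ monomials in $\eta$.
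\end{proof}

Siegel's lemma \cite[I.1, Lemma 1]{Lang} states that $M$ homogeneous linear equations in $N>M$ unknowns, with integer coefficients bounded by $H\ge1$, have a non-zero integer solution bounded by $2(2NH)^{M/(N-M)}$. Since $(J+1)^n$ bounds the number of unknowns, we deduce the following.

\begin{coro}\label{aux}
There is a constant $C$ with the following property. Let $J\ge3$ and $0\le d_i\le J$ be integers, and suppose that $N=\prod(d_i+1)\ge CJ^{k+1}\log^kJ$. Then there is a non-zero polynomial $P$ over $\ZZ$ with $\deg P\le(d_1,\dots,d_n)$, such that $P(g_1,\dots,g_n)\equiv0\pmod{u^J}$ and
\[
\log\|P\|_1\le C\Bigl(\log J+\frac{(J\log J)^{k+2}}{N}\Bigr).
\]
\end{coro}

\section{Proofs of Theorems \ref{main} and \ref{geom}}\label{secproof}

\subsection{An explicit lower bound for the growth}

\begin{theorem}\label{explicit}
Let $f_1,\dots,f_n\in\MM$ be differentially algebraic and algebraically independent over $K$. Fix $\sigma_0$ and $z\in D_{R_{\sigma_0}}\setminus\{0\}$, and let $k=\trdeg_\QQ K_z$. Then $k$ is finite, and there is $c>0$ such that, for every large integer $J$ and every test map $\psi$,
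\[
\delta(\psi)\le\frac{c}{J^k(\log J)^{k+2}}\quad\Longrightarrow\quad\prod_{i=1}^nT_\psi(f_i)\ge\frac{c\,J^{n-1-k}}{(\log J)^{k+2}} .
\]
\end{theorem}

\begin{proof}
Replacing $f_i$ by $1/f_i$ does not change $K_z$. By \eqref{inverse}, we may therefore assume that no $f_i^{\sigma_0}$ has a pole at $z$. The series $g_i(u)=f_i^{\sigma_0}(ze^u)$ are differentially algebraic, because $\theta$ corresponds to $d/du$. The field $E$ of Section \ref{secaux} is finitely generated and $K_z$ is a finite extension of it, so $k=\trdeg_\QQ E$ is finite.

Let $\kappa\in(0,1)$ be a constant, to be chosen. Below, $C$ is independent of $\kappa$, $J$ and $\psi$, and $J$ is large in terms of $\kappa$. Put
\[
N_0=\kappa^{-1}J^{k+1}(\log J)^{k+2},
\]
and suppose that some test map satisfies
\begin{equation}\label{absurd}
\delta(\psi)\le\kappa J/N_0\qquad\text{and}\qquad\prod_iT_\psi(f_i)\le(\kappa J)^n/N_0 .
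\end{equation}

For $d_i=\lfloor\kappa J/T_\psi(f_i)\rfloor$, the product $N=\prod(d_i+1)$ is at least $N_0$. Lowering a positive $d_i$ by one divides $N$ by at most $2$. So we can choose integers $d_i\ge0$ with
\[
d_iT_\psi(f_i)\le\kappa J\qquad\text{and}\qquad N_0\le N\le2N_0 .
\]
Corollary \ref{aux} provides a non-zero $P$ over $\ZZ$, with $\deg P\le(d_1,\dots,d_n)$ and $\log\|P\|_1\le C\kappa J$, such that $s=P(f_1,\dots,f_n)$ satisfies $\ord_zs^{\sigma_0}\ge J$. By algebraic independence, $s\ne0$. Theorem \ref{zero} gives $\ord_0s\le CN_0$, so $\delta(\psi)\ord_0s\le C\kappa J$.

Proposition \ref{schwarz} now yields $c_0J\le C\kappa J$, which is false if $\kappa$ is small. For such a $\kappa$, no test map satisfies \eqref{absurd}. This proves the theorem with $c=\kappa^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $n\ge2$. Given a test map $\psi$ of small defect, take the largest $J$ allowed by Theorem \ref{explicit}. If $k=0$, then $\log J\sim(c/\delta(\psi))^{1/2}$ as $\delta(\psi)\to0$, which forces $\rho=+\infty$. So $k\ge1$, and $k\log J\sim\log(1/\delta(\psi))$. Hence $\rho\ge(n-1-k)/k$, that is, $k(1+\rho)\ge n-1$.
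\end{proof}

\subsection{Integral curves}\label{geomproof}

Consider an arithmetic integral curve with Zariski-dense image. Pulling back by $\hat\varphi_K$ embeds $K(X)$ in $K(\!(q)\!)$. Choose an immersion of $\mathcal X$ in a projective space over $\OO_K$. Then $\hat\varphi$ is given by generators of an invertible module over the domain $\OO_K[\![q]\!]$. Such a module embeds in $\OO_K[\![q]\!]$, so $K(X)$ lies in the fraction field of this ring. The maps $\varphi_\sigma$ supply the meromorphic extensions, so $K(X)\subset\MM$. Since $v$ acts on $K(X)$ as $\theta$, all elements of $K(X)$ are differentially algebraic.

If the $\varphi_\sigma$ have moderate growth, then so do the functions $f\circ\varphi_\sigma$ for $f$ in any transcendence basis, by \cite[Theorem 4.11]{Fon}. In that case \eqref{nevorder} gives $\rho(\varphi)=0$.

\begin{proof}[Proof of Theorem \ref{geom}]
Let $x$ be the point of the scheme $X$ lying under $\varphi_\sigma(z)$. For $g\in\OO_{X,x}$, the Taylor coefficients of $g(\varphi_\sigma(ze^u))$ are the values at $\varphi_\sigma(z)$ of the elements $v^j(g)/j!$ of $\OO_{X,x}$. They lie in $K(\varphi_\sigma(z))$. Taking quotients, we see that $K_z\subset K(\varphi_\sigma(z))$ for every transcendence basis of $K(X)$. Apply Theorem \ref{main} and pass to the infimum over the bases. Finally, $(n-1)/(1+\rho)>n-2$ exactly when $(n-2)\rho<1$.
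\end{proof}

\section{Optimality}\label{secsharp}

In this section $K=\QQ$, $R=1$, $\omega=e^{2\pi i/3}$, $\ee(x)=e^{2\pi ix}$, and $q=\ee(\tau)$ with $\Ima\tau>0$. We write $B_j$ for the Bernoulli polynomials.

\subsection{A family of infinite products}

Let $p$ be $3$ or a prime congruent to $1$ modulo $3$, and let $h$ be an integer with $h^2+h+1\equiv0\pmod p$. Let $\mathcal C_p$ be the group of functions $\chi:\ZZ/p\ZZ\to\ZZ$ such that
\[
\chi(-m)=-\chi(m),\qquad\chi(hm)=\chi(m),\qquad a_\chi:=\frac{p^2}6\sum_{b=1}^{p-1}\chi(b)B_3(b/p)\in\ZZ .
\]
Its rank is $(p-1)/6$ when $p>3$. For $\chi\in\mathcal C_p$, put
\[
Q_\chi=q^{a_\chi}\prod_{m\ge1}(1-q^m)^{m\chi(m)}\in\ZZ(\!(q)\!),\qquad G_\chi=\frac{\theta Q_\chi}{Q_\chi}.
\]
The function $Q_\chi$ is meromorphic on $D$, with no zero or pole outside $0$. For $p=3$ and $\chi=9\chi_{-3}$, we have $a_\chi=1$ and $Q_\chi=Q$.

The function $\hat\chi(d)=p^{-1}\sum_{b\bmod p}\chi(b)\ee(-bd/p)$ is also odd and invariant under $d\mapsto hd$. The Fourier series of $B_3$ gives
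\begin{equation}\label{bernoulli}
\sum_{d\ne0}\frac{\hat\chi(d)}{d^3}=\Bigl(\frac{2\pi i}p\Bigr)^3a_\chi .
\end{equation}
From $\sum_{\ell\in\ZZ}(w+\ell)^{-2}=-4\pi^2\sum_{m\ge1}m\,\ee(mw)$ we get, for $c\ge1$,
\[
\sum_{m\ge1}m\chi(m)q^{mc}=-\frac{p^2}{4\pi^2}\sum_{d\in\ZZ}\frac{\hat\chi(d)}{(pc\tau+d)^2}.
\]
Expanding the logarithm of the product, we obtain an absolutely convergent series
\begin{equation}\label{logQ}
\log Q_\chi=2\pi ia_\chi\tau+\frac{p^2}{8\pi^2}\sum_{c\ne0}\sum_{d\in\ZZ}\frac{\hat\chi(d)}{c\,(pc\tau+d)^2}.
\end{equation}
Differentiating and using \eqref{bernoulli},
\[
G_\chi=\Bigl(\frac p{2\pi i}\Bigr)^3\sum_{(c,d)\ne(0,0)}\frac{\hat\chi(d)}{(pc\tau+d)^3}.
\]
So $G_\chi$ is a modular form of weight $3$ on $\Gamma_1(p)$.

The ring of quasimodular forms on $\Gamma_1(p)$ is stable under $\theta$ and generated by $E_2$ and the modular forms \cite[\S5]{Zag}. It is therefore integral over $\CC[E_2,E_4,E_6]$. An element with rational coefficients is even integral over $\QQ[E_2,E_4,E_6]$: apply a $\QQ$-linear retraction $\CC\to\QQ$ to the coefficients of an equation of integral dependence. This applies to all the $\theta^jG_\chi$. In particular, $Q_\chi$ is differentially algebraic.

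\begin{lemma}\label{independent}
If $\chi_1,\dots,\chi_s\in\mathcal C_p$ are linearly independent, then $E_2,E_4,E_6,Q_{\chi_1},\dots,Q_{\chi_s}$ are algebraically independent over $\CC$.
\end{lemma}

\begin{proof}
The three Eisenstein series are algebraically independent \cite{Mah69}. Let $F_0$ be the algebraic closure of $\CC(E_2,E_4,E_6)$ in the field of meromorphic functions on $D$. It is stable under $\theta$ and contains the $G_{\chi_i}$. By the Kolchin--Ostrowski theorem \cite{Kol}, if functions with logarithmic derivatives in $F_0$ are algebraically dependent over $F_0$, then a non-trivial monomial in them lies in $F_0$. So it suffices to show that $Q_\chi\notin F_0$ for $\chi\ne0$.

Every element of $F_0$ has moderate growth \cite[Example 4.5 and Corollary 4.8]{Fon}. Suppose that $Q_\chi$ does, and write $\log(q^{-a_\chi}Q_\chi)=\sum b_mq^m$. The mean of $\bigl|\log|q^{-a_\chi}Q_\chi|\bigr|$ on $|q|=r$ is then $O(\log\frac1{1-r})$. Taking Fourier coefficients at $r=1-1/m$ gives $b_m=O(\log m)$. But $b_\ell=-\ell\chi(\ell)-\chi(1)/\ell$ for primes $\ell$, and $\chi(\ell)\ne0$ for infinitely many primes by Dirichlet's theorem. This is a contradiction.
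\end{proof}

\subsection{A special value}

Put $\tau_0=(\omega-h)/p$ and $z=\ee(\tau_0)$. The lattice $\ZZ p+\ZZ(\omega-h)$ is an ideal of $\ZZ[\omega]$. It is thus stable under $\omega$, and $E_4(z)=0$.

\begin{prop}\label{value}
For every $\chi\in\mathcal C_p$, the number $Q_\chi(z)$ is a root of unity.
\end{prop}

\begin{proof}
As $(c,d)$ runs through $\ZZ^2$, the number $\lambda=pc\tau_0+d$ runs through $\ZZ[\omega]$. If $\lambda=x+y\omega$, then $d=x+hy$ and $c=c(\lambda)=y=(\lambda-\bar\lambda)/\sqrt{-3}$. Multiplying $\lambda$ by $\omega$ multiplies $d$ by $h$ modulo $p$, so it does not change $\hat\chi(d)$.

We group the terms of the double series in \eqref{logQ} into orbits under multiplication by $\omega$. For an orbit that does not meet $\ZZ$, that is, for $xy(x-y)\ne0$,
\[
\sum_{j=0}^2\frac1{c(\omega^j\lambda)(\omega^j\lambda)^2}=\frac{\sqrt{-3}}{\lambda^2}\sum_{j=0}^2\frac1{\lambda-\omega^j\bar\lambda}=\frac{3\sqrt{-3}}{\lambda^3-\bar\lambda^3}=\frac1{xy(x-y)} .
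\]
The orbit of a non-zero integer $x$ has two terms with $c\ne0$, whose sum is $\sqrt{-3}\,\hat\chi(x)/x^3$. So the double series equals
\[
\sqrt{-3}\sum_{x\ne0}\frac{\hat\chi(x)}{x^3}+\frac13\sum_{xy(x-y)\ne0}\frac{\hat\chi(x+hy)}{xy(x-y)} .
\]

By \eqref{bernoulli}, the first sum contributes $\pi\sqrt3\,a_\chi/p=2\pi a_\chi\Ima\tau_0$ to \eqref{logQ}. Adding $2\pi ia_\chi\tau_0$ leaves an element of $\pi i\QQ$.

The second sum is a rational linear combination of the absolutely convergent sums
\[
\sum_{xy(x-y)\ne0}\frac{\ee(\alpha x+\beta y)}{xy(x-y)}=(2\pi i)^3\int_0^1B_1(\{t-\alpha\})B_1(\{t\})B_1(\{t+\beta\})\,dt
\]
with $\alpha,\beta\in\QQ$. The identity follows from the Fourier series of $B_1(\{t\})$. These integrals are rational, so this part of \eqref{logQ} also lies in $\pi i\QQ$.
\end{proof}

\subsection{The conformal order of the products}

\begin{prop}\label{order}
For $\chi_1,\dots,\chi_s\in\mathcal C_p$, we have $\rho(E_2,E_4,E_6,Q_{\chi_1},\dots,Q_{\chi_s})\le s/2$.
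\end{prop}

\begin{proof}
For small $\eta>0$, consider the region
\[
\Omega=\{\tau:\ \Ima\tau>\eta^2,\ \ |pc\tau+d|>\eta\ \text{ for all }c\ge1,\ d\in\ZZ\}.
\]
It is obtained from a half-plane by removing the disks of centers $-d/pc$ and radii $\eta/pc$; only those with $pc\le1/\eta$ matter. So $\Omega$ lies above the graph of a continuous function of period $1$, and $U=\ee(\Omega)\cup\{0\}$ is a Jordan domain with $\overline U\subset D$.

Let $\psi:D\to U$ be a conformal isomorphism fixing $0$. It extends continuously to $\overline D$. We estimate $\delta$ and $T$ for $\psi$; by continuity, the same bounds hold for the test maps $\psi(rw)$ with $r$ close to $1$. Let $\mu$ be the harmonic measure of $U$ at $0$, lifted to a periodic measure on $\partial\Omega$ of mass $1$ per period.

We claim that, for $x\in\RR$ and $r>0$,
\begin{equation}\label{carleson}
\mu(\{|\tau-x|\le r\})\le4r .
\end{equation}
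Let $\alpha(\tau)$ be the angle under which $[x-r,x+r]$ is seen from $\tau$. The function $\pi^{-1}\sum_{\ell\in\ZZ}\alpha(\tau+\ell)$ is the Poisson integral of the periodization of the indicator function of this interval. It is thus a harmonic function of $q\in D$, with value $2r$ at $0$. Hence $\int_{\partial\Omega}\alpha\,d\mu=2\pi r$. Since $\alpha\ge\pi/2$ where $|\tau-x|\le r$, the claim follows.

The mean value property for $\log|\psi(w)/w|$ shows that $\delta(\psi)$ is the integral of $2\pi\Ima\tau$ against $\mu$ over one period. For each $c$ there are $pc$ removed disks per period. By \eqref{carleson},
\[
\delta(\psi)\le2\pi\Bigl(\eta^2+\sum_{pc\le1/\eta}pc\cdot\frac{\eta}{pc}\cdot\frac{4\eta}{pc}\Bigr)=O\bigl(\eta^2\log(1/\eta)\bigr).
\]

The Eisenstein series have coefficients of polynomial growth, and $|q|\le e^{-2\pi\eta^2}$ on $U$. So $T(E_{2j}\circ\psi)=O(\log(1/\eta))$.

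On $\partial\Omega$ we have $|\tau+d/pc|\ge r_c$, where $r_c=\max(\eta/pc,\eta^2)$. By \eqref{carleson},
\[
\int_{\partial\Omega}\frac{d\mu}{|\tau+d/pc|^2}\le\int_{r_c}^\infty\frac2{r^3}\cdot4r\,dr=\frac8{r_c}.
\]
Now integrate the absolute values of the terms of \eqref{logQ} over one period. For each $c$, the sum over $d$ unfolds into $pc$ integrals over all of $\partial\Omega$. We get
\[
T(Q_\chi\circ\psi)\le C+C\sum_{c\ge1}\frac1{c^3}\cdot\frac{c}{r_c}\le C+C\sum_{c\ge1}\min\Bigl(\frac1{c\eta},\frac1{c^2\eta^2}\Bigr)=O\bigl(\eta^{-1}\log(1/\eta)\bigr).
\]
So the product of the $s+3$ characteristics $T_\psi$ is at most $\eta^{-s-o(1)}$, while $\delta(\psi)\le\eta^{2-o(1)}$. Let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

(1) Let $s=n-3$. Choose $p$ so large that $\mathcal C_p$ contains linearly independent $\chi_1,\dots,\chi_s$. By Lemma \ref{independent} and Proposition \ref{order}, the system $E_2,E_4,E_6,Q_{\chi_1},\dots,Q_{\chi_s}$ satisfies the hypotheses of Theorem \ref{main}, with $\rho\le s/2$.

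Each $\theta^jQ_\chi$ is $Q_\chi$ times a polynomial over $\ZZ$ in $G_\chi,\theta G_\chi,\dots$, and these are integral over $\QQ[E_2,E_4,E_6]$. By Ramanujan's equations, this last ring is stable under $\theta$. Since $E_4(z)=0$, Proposition \ref{value} shows that $K_z$ is algebraic over $\QQ(E_2(z),E_6(z))$. Thus $k=\trdeg_\QQ K_z\le2$. Theorem \ref{main} gives $k(1+\rho)\ge s+2$, which forces $k=2$ and $\rho=s/2$.

(2) Take $p=3$, $h=1$ and $\chi=9\chi_{-3}$, so that $z=-e^{-\pi/\sqrt3}$ and $B=G_\chi$. The ring of modular forms on $\Gamma_1(3)$ is $\CC[A,B]$, with $A$ of weight $1$ and $B$ of weight $3$. For a form $f$ of weight $j$, the function $12\,\theta f-jE_2f$ is a form of weight $j+2$. Comparing the first two coefficients, with $A=1+6q+\cdots$ and $B=1-9q+\cdots$, gives $E_4=9A^4-8AB$ and the equations \eqref{system}. Likewise $E_6\in\QQ[A,B]$.

So $\varphi=(A,B,E_2,Q)$ is an arithmetic integral curve in $\mathbf A^4_\ZZ$, and $E_2,E_4,E_6,Q$ are polynomials in its coordinates. It is Zariski-dense by Lemma \ref{independent}, hence ZL-dense by Theorem \ref{zero}. Proposition \ref{order} gives $\rho(\varphi)\le1/2$.

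The product $Q(z)$ is a negative real number and a root of unity, so $Q(z)=-1$. The point $\tau_0$ is fixed by an element of order $3$ of $\Gamma_1(3)$, so the form $A$ of weight $1$ vanishes there. Hence $\trdeg_\QQ\QQ(\varphi(z))\le2$. By Theorem \ref{geom}, this transcendence degree is $2$ and $\rho(\varphi)=1/2$. \qed

\begin{thebibliography}{99}

\bibitem{And} Y. Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem{Asp} P. S. Aspinwall, \emph{Resolution of orbifold singularities in string theory}, arXiv:hep-th/9403123.

\bibitem{BDGP} K. Barr\'e-Sirieix, G. Diaz, F. Gramain, G. Philibert, \emph{Une preuve de la conjecture de Mahler--Manin}, Invent. Math. 124 (1996), 1--9.

\bibitem{Bin} G. Binyamini, \emph{Multiplicity estimates, analytic cycles and Newton polytopes}, arXiv:1407.1183.

\bibitem{BS} G. Binyamini, Y. Salant, \emph{Sharp zero estimates for trajectories of polynomial vector fields}, arXiv:2609.24148.

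\bibitem{BC} J.-B. Bost, F. Charles, \emph{Quasi-projective and formal-analytic arithmetic surfaces}, arXiv:2206.14242.

\bibitem{BDLP} P. Bousseau, P. Descombes, B. Le Floch, B. Pioline, \emph{BPS dendroscopy on local $\PP^2$}, arXiv:2210.10712.

\bibitem{CDT} F. Calegari, V. Dimitrov, Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. 38 (2025).

\bibitem{Fon} T. J. Fonseca, \emph{Algebraic independence for values of integral curves}, Algebra Number Theory 13 (2019), 643--694; arXiv:1710.00563.

\bibitem{Hur} A. Hurwitz, \emph{Sur le d\'eveloppement des fonctions satisfaisant \`a une \'equation diff\'erentielle alg\'ebrique}, Ann. Sci. \'Ecole Norm. Sup. (3) 6 (1889), 327--332.

\bibitem{Kol} E. R. Kolchin, \emph{Algebraic groups and algebraic dependence}, Amer. J. Math. 90 (1968), 1151--1164.

\bibitem{Lang} S. Lang, \emph{Introduction to transcendental numbers}, Addison-Wesley, 1966.

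\bibitem{Mah69} K. Mahler, \emph{On algebraic differential equations satisfied by automorphic functions}, J. Austral. Math. Soc. 10 (1969), 445--450.

\bibitem{Mah76} K. Mahler, \emph{Lectures on transcendental numbers}, Lecture Notes in Math. 546, Springer, 1976.

\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Nes} Yu. V. Nesterenko, \emph{Modular functions and transcendence questions}, Sb. Math. 187 (1996), 1319--1348.

\bibitem{Phi86} P. Philippon, \emph{Crit\`eres pour l'ind\'ependance alg\'ebrique}, Publ. Math. IH\'ES 64 (1986), 5--52.

\bibitem{Phi98} P. Philippon, \emph{Ind\'ependance alg\'ebrique et $K$-fonctions}, J. Reine Angew. Math. 497 (1998), 1--15.

\bibitem{PS} M. van der Put, M. F. Singer, \emph{Galois theory of linear differential equations}, Grundlehren Math. Wiss. 328, Springer, 2003.

\bibitem{RV} F. Rodriguez Villegas, \emph{Modular Mahler measures I}, in Topics in number theory, Math. Appl. 467, Kluwer, 1999, 17--48.

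\bibitem{Sti} J. Stienstra, \emph{Mahler measure variations, Eisenstein series and instanton expansions}, arXiv:math/0502193.

\bibitem{Zag} D. Zagier, \emph{Elliptic modular forms and their applications}, in The 1-2-3 of modular forms, Springer, 2008, 1--103.

\end{thebibliography}

\end{document}
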